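\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{On the Range of Reduced Time Evolutions\\ for Initially Correlated Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The reduced evolutions that a fixed Hamiltonian of spin-boson type generates from correlated pure states are studied at any coupling strength and without truncating the Fock space. Every continuous curve of invertible density matrices on a finite interval occurs exactly if and only if the coupling operators generate a group transitive on pure states. A local version for general coupling operators and a version for infinite times are also proved.
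\end{abstract}

\section{Introduction}

When an open quantum system is initially correlated with its reservoir, its reduced state does not determine its future, and the reduced dynamics need not be completely positive \cite{Pe,SB,JSS}. General representations of such dynamics are available \cite{PHW,CNB}. More is known for a finite-level system weakly coupled to bosons. At positive temperature, a large class of correlated states follows the Davies semigroup for all times, up to a small error whose constant depends on the state \cite{Me}. At zero temperature, under regularity and Golden Rule conditions, all states relax to the same limit \cite{DK}. Aniello et al.\ \cite{A} obtained closed equations for correlated pure states beyond the rotating wave approximation, by keeping only the transitions between the vacuum and the one-boson states.

These works start from a state and study its evolution. They leave open which evolutions are possible. The known realization theorems \cite{DMB,vE,BFH} address a different question, since they adapt the Hamiltonian to the desired dynamics. In the present paper the Hamiltonian is fixed, the truncation of \cite{A} is removed, and only the initial vector is free. The form factors are subject to a mild independence condition. We show that the reduced evolutions on a finite interval obey a single linear law, and that all continuous curves which obey it and stay near the maximally mixed state occur exactly (Theorem~\ref{t1}). We then find the necessary and sufficient condition under which \emph{all} continuous curves of invertible density matrices occur (Theorem~\ref{t2}). For infinite times we give conditions under which the approach to the ground state can follow any prescribed law (Theorem~\ref{t3}).

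Several tools are borrowed: the equivalence of a coherent state with a classical field \cite{Mo}, dynamical decoupling and its Zeno form \cite{VKL,FLP} in the Trotter formulation of \cite{ABFH}, and the auxiliary vacuum field used in joint measurements \cite{AK}. The passage from approximate to exact statements follows the pattern of the open mapping theorem.

\section{A Class of Untruncated Models}

Consider a $d$-level system, $d\ge2$, and a boson field with Fock space $\mathcal F$ over $L^2(\mathbb R^\nu)$ and vacuum $\Omega$. The Hamiltonian on $\mathbb C^d\otimes\mathcal F$ is $H=H_S+H_f+V$, where $H_S$ is a Hermitian matrix and
\begin{equation}
H_f=\int dk\,\omega(k)a^*(k)a(k)\,,\qquad
V=\sum_{\alpha=1}^n L_\alpha\otimes a^*(f_\alpha)+{\rm h.c.}
\end{equation}
The matrices $L_\alpha$ are arbitrary, but not all multiples of the identity. The interaction of \cite{A}, before truncation, has $L_\alpha=|i\rangle\langle j|$. We assume that $\omega\ge0$ has absolutely continuous spectrum, as for $\omega(k)=|k|$, and that $f_\alpha,\ \omega^{-1/2}f_\alpha\in L^2$. Then $V$ is infinitesimally $H_f$-bounded, so $H$ is self-adjoint on $D(H_f)$ and bounded below. Scalar products are antilinear in the first argument, and $\Phi(f)=a^*(f)+a(f)$.

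The spectral density matrix $J$ is defined by
\begin{equation}
(f_\alpha,e^{-it\omega}f_\beta)=\int dx\,e^{-itx}J_{\alpha\beta}(x)\,.
\end{equation}
Throughout, the form factors are assumed \emph{independent}: if $F_1,\dots,F_n$ are entire functions and $\sum_\alpha F_\alpha(\omega(k))f_\alpha(k)=0$ almost everywhere, then all $F_\alpha$ vanish. This holds whenever $J(x)$ is invertible on a set of positive measure. In particular it holds for a single nonzero form factor.

Introduce the real vector space
\begin{equation}
\cE=\Big\{\sum_\alpha(\bar z_\alpha L_\alpha+z_\alpha L_\alpha^*)\;:\;z\in\mathbb C^n\Big\}\,,
\end{equation}
and let $G\subset U(d)$ be the closure of the group generated by the matrices $e^{-iB}$, $B\in\cE$. It is compact and connected. We call $G$ \emph{transitive} if it acts transitively on the rays of $\mathbb C^d$. This happens exactly when its Lie algebra is, modulo scalars, $\mathfrak{su}(d)$ or a conjugate of $\mathfrak{sp}(d/2)$ \cite{AD}. With $dg$ the normalized Haar measure, the map
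\begin{equation}
\Pi X=\int_G dg\;gXg^*
\end{equation}
projects onto the matrices that commute with all $L_\alpha$ and $L_\alpha^*$.

For vectors $\phi,\chi$, not necessarily normalized, put
\begin{equation}
\rho[\phi,\chi](t)=\Tr_R\,|e^{-itH}\phi\rangle\langle e^{-itH}\chi|\,,\qquad \rho[\phi]=\rho[\phi,\phi]\,.
\end{equation}
A curve of matrices is \emph{realized} if it equals $\rho[\phi]$ for some $\phi$. Curves are given the norm $\|\sigma\|_\infty=\sup_t\Tr|\sigma(t)|$, so that $\|\rho[\phi,\chi]\|_\infty\le\|\phi\|\,\|\chi\|$. The range of $\Pi$ commutes with $H_f+V$. Hence every realized curve satisfies
\begin{equation}
\Pi\sigma(t)=\Pi\sigma(0)-i\int_0^t ds\;\Pi[H_S,\sigma(s)]\,. \label{law}
\end{equation}
For irreducible $G$ this says only that the trace is constant.

\section{Displaced States and Averaged Dynamics}

Fix $T>0$. Let $\mathcal X$ be the real Banach space of continuous Hermitian curves on $[0,T]$ satisfying \eqref{law}, and let $\cK$ be the closure in $\mathcal X$ of the set of realized curves.

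For an integrable function $B(t)\in\cE$, let $U_B(t,s)$ be the propagator of $H+B(t)$. We call the reduced state of $U_B(t,0)\phi$ a \emph{driven evolution} of $\phi$. By Duhamel's formula,
\begin{equation}
\|U_B(t,s)-U_{B'}(t,s)\|\le\|B-B'\|_{L^1}\,. \label{duh}
\end{equation}
Let $W(h)=\exp(a^*(h)-a(h))$ and $h_t=e^{-it\omega}h$. Then
\begin{equation}
e^{-i(t-s)H}W(h_s)=W(h_t)\,U_{B_h}(t,s)\,,\qquad
B_h(t)=\sum_\alpha(f_\alpha,h_t)L_\alpha^*+{\rm h.c.} \label{weyl}
\end{equation}
For $h\in D(\omega)$ this follows by differentiating on $D(H_f)$, using $W(h_t)=e^{-itH_f}W(h)e^{itH_f}$ and $W(h_t)^*VW(h_t)=V+B_h(t)$. It extends to all $h$ by continuity.

\begin{lemma}\label{l1}
Every driven evolution belongs to $\cK$.
\end{lemma}

\begin{proof}
Suppose that complex measures $\mu_\alpha$ on $[0,T]$ satisfy $\sum_\alpha\int\mu_\alpha(dt)(f_\alpha,h_t)=0$ for all $h$. Then $\sum_\alpha F_\alpha(\omega)f_\alpha=0$, with the entire functions $F_\alpha(z)=\int\bar\mu_\alpha(dt)e^{itz}$. By independence, all $\mu_\alpha$ vanish. So the functions $t\mapsto((f_\alpha,h_t))_\alpha$ are dense in $C([0,T],\mathbb C^n)$, and the $B_h$ are dense in $L^1([0,T],\cE)$. By \eqref{weyl}, $\rho[W(h)\phi]$ is the evolution of $\phi$ driven by $B_h$. Now use \eqref{duh}.
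\end{proof}

Large displacements that hardly act on the system turn superpositions into mixtures.

\begin{lemma}\label{l2}
For every $\chi$ there are vectors $\chi_m$ of the same norm such that, uniformly on $[0,T]$, $\rho[\chi_m]\to\rho[\chi]$ and $\rho[\chi_m,\phi]\to0$ for every $\phi$.
\end{lemma}

\begin{proof}
The set $\{e^{it\omega}f_\alpha:\ t\in[0,T],\ \alpha\le n\}$ is compact. We can therefore select from an orthonormal sequence vectors $e_m$ whose scalar products with this set are at most $m^{-2}$. Put $h^{(m)}=me_m$ and $\chi_m=W(h^{(m)})\chi$. Then $B_{h^{(m)}}\to0$, which gives the first limit.

Since $\|h^{(m)}\|\to\infty$, the matrix elements of $W(h^{(m)})$ between coherent vectors tend to zero, so $\chi_m\to0$ weakly. For each matrix $X$ the vectors $e^{itH}Xe^{-itH}\phi$, $t\in[0,T]$, form a compact set. This gives the second limit.
\end{proof}

It follows that for any $\phi$, any $\sigma\in\cK$ and any $\varepsilon>0$ there is a $\chi$ with
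\begin{equation}
\|\chi\|^2\le\|\sigma\|_\infty+\varepsilon\,,\qquad
\|\rho[\phi+\chi]-\rho[\phi]-\sigma\|_\infty\le\varepsilon\,. \label{add}
\end{equation}
In particular $\cK$ is a convex cone. The same property leads from approximation to equality.

\begin{lemma}\label{l3}
Let $\cH$ be a closed subspace of $\mathbb C^d\otimes\mathcal F$. Let $\mathcal Y$ be a Banach space of curves, with norm $\|\cdot\|_\infty$, that contains $\rho[\phi]$ for all $\phi\in\cH$, and let $\mathcal C\subset\mathcal Y$ be a cone. Suppose that \eqref{add} can be achieved with $\chi\in\cH$ for all $\phi\in\cH$, $\sigma\in\mathcal C$ and $\varepsilon>0$. Then every interior point of $\mathcal C$ is realized.
\end{lemma}

\begin{proof}
Let the closed ball of radius $2\eta$ about $\rho$ lie in $\mathcal C$. Starting from $\phi_0=0$, we construct $\phi_m\in\cH$ with
\begin{equation}
\|\rho[\phi_m]-(1-2^{-m})\rho\|_\infty\le2^{-m}\eta\,. \label{iter}
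\end{equation}
Given $\phi_m$, the curve $\sigma=(1-2^{-m-1})\rho-\rho[\phi_m]$ has the form $2^{-m-1}(\rho+y)$ with $\|y\|_\infty\le2\eta$, so $\sigma\in\mathcal C$. Apply \eqref{add} with $\varepsilon=2^{-m-1}\eta$ and put $\phi_{m+1}=\phi_m+\chi$. Then \eqref{iter} holds for $m+1$, and
\[
\|\phi_{m+1}-\phi_m\|^2\le2^{-m-1}(\|\rho\|_\infty+3\eta)\,.
\]
Hence $\phi_m$ converges to a vector $\phi$, and $\rho[\phi]=\rho$.
\end{proof}

It remains to find enough elements of $\cK$. Call a bounded Borel Hermitian curve $\sigma$ a \emph{weak element} of $\cK$ if $\int\Tr(\sigma\,d\mu)\ge0$ for every Hermitian matrix-valued measure $\mu$ that has this property on $\cK$. Weak elements form a convex cone, stable under bounded pointwise limits of sequences and under averaging over a parameter. They satisfy \eqref{law}, which expresses the vanishing of a family of such integrals. By the Hahn--Banach theorem, a continuous weak element belongs to $\cK$. Step functions will be taken left-continuous, with finitely many steps.

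We use Chernoff's product formula \cite[Sect.~III.5]{EN} in the following form. Let $F(\tau)$ be unitary, $F(0)=1$, and $F'(0)=-iA$ strongly on the domain of a self-adjoint operator $A$. Then $F(1/m)^{k_m}\to e^{-isA}$ strongly whenever $k_m/m\to s$.

\begin{lemma}\label{l4}
Let $p_t$ be a step function whose values are probability measures on $G$. Let $\bar U(t)$ be the propagator of
\begin{equation}
\bar H(t)=H_f+\int p_t(dg)\,g^*(H_S+V)g\,, \label{hbar}
\end{equation}
and let $\bar\rho(t)$ be the reduced state of $\bar U(t)\phi$. Then
\begin{equation}
t\longmapsto\int p_t(dg)\,g\,\bar\rho(t)\,g^* \label{avg}
\end{equation}
is a weak element of $\cK$.
\end{lemma}

\begin{proof}
For a step function $g(t)\in G$, let $\tilde U(t)$ be the propagator of $g(t)^*Hg(t)$. The vector $g(t)\tilde U(t)\phi$ is the evolution of $g(0)\phi$ under $H$, interrupted by a kick $g(s+)g(s)^*$ at each jump time $s$. A kick is a limit of products of matrices $e^{-iB}$, $B\in\cE$, and $e^{-iB}$ is the strong limit of $e^{-i\tau(H+B/\tau)}$ as $\tau\to0$. Place these short pulses just after the jump times. By Lemma~\ref{l1} and pointwise convergence, the reduced state of $g(t)\tilde U(t)\phi$ is a weak element.

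Both \eqref{hbar} and \eqref{avg} depend on $p_t$ only through $\int p_t(dg)\,g\otimes\bar g$. By Carath\'eodory's theorem we may assume that $p_t$ has finite support. On each interval where $p_t$ is constant, choose a function $\gamma$ of period one, with finitely many steps per period, whose distribution is $p_t$. Put $g(t)=\gamma(mt+\theta)$.

For fixed $\theta$ and $t$, $\tilde U(t)\to\bar U(t)$ strongly as $m\to\infty$. Indeed, Chernoff's formula applies to the complete periods, and the incomplete periods at the ends tend strongly to the identity. Now average the reduced states over $\theta\in[0,1]$. For each $t$ and $m$ the matrix $g(t)$ has distribution $p_t$, so by dominated convergence the averages tend pointwise to \eqref{avg}.
\end{proof}

\section{Reduced Evolutions on a Finite Interval}

We first show that \eqref{law} is the only linear restriction, whatever the coupling operators are.

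\begin{theorem}\label{t1}
Every interior point of the convex cone $\cK\subset\mathcal X$ is realized, and the constant curve $1$ is an interior point. In particular, there is an $r>0$ such that every continuous curve of density matrices which obeys \eqref{law} and stays within distance $r$ of $1/d$ is realized.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{add} and Lemma~\ref{l3}. For the second, let $\bar H_0$ be the Hamiltonian \eqref{hbar} with $p_t=dg$. The matrices $\Pi L_\alpha$ lie in the centre of the algebra spanned by $G$, and $\Pi H_S$ lies in its commutant. With $Z_j$ the minimal central projections, we therefore have
\[
\bar H_0=\Pi H_S+\sum_jZ_j\otimes\big(H_f+\Phi(f^{(j)})\big)\,,
\]
where the $f^{(j)}$ are linear combinations of the $f_\alpha$. The reduced dynamics of $\bar H_0$ for the initial state $A\otimes|\Omega\rangle\langle\Omega|$ is
\begin{equation}
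D_tA=e^{-it\Pi H_S}\sum_{j,l}(\xi_l(t),\xi_j(t))\,Z_jAZ_l\;e^{it\Pi H_S}\,,
\end{equation}
where $\xi_j(t)=e^{-it(H_f+\Phi(f^{(j)}))}\Omega$. These are coherent vectors, so their overlaps never vanish, and $D_t$ is invertible. It commutes with $\Pi$ because $\bar H_0$ commutes with $G$.

Let $w=\sum_\pi(\dim\pi)\,\overline{\Tr\pi}$, summed over the distinct nontrivial irreducible components $\pi$ of the representation $X\mapsto gXg^*$. This representation is self-conjugate, so $w$ is real and $w(g^{-1})=w(g)$. By Schur orthogonality, $\int w\,dg=0$ and $\int dg\,w(g)gXg^*=(1-\Pi)X$. For a real step function $c$ with $|c|\le1/\max|w|$, apply Lemma~\ref{l4} to $p_t=(1+c(t)w)\,dg$. Then $\bar H(t)=\bar H_0+c(t)(H-\bar H_0)$, and we obtain the weak element
\begin{equation}
\Pi\bar\rho(t)+c(t)(1-\Pi)\bar\rho(t)\,. \label{mod}
\end{equation}
By linearity the initial state may be $A\otimes|\Omega\rangle\langle\Omega|$ with any $A\ge0$. Since $H-\bar H_0$ is $\bar H_0$-bounded and $\mathbb C^d\otimes\Omega\subset D(\bar H_0)$, Duhamel's formula gives
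\begin{equation}
\bar\rho(t)=D_tA+O(\|A\|\sup|c|)\,. \label{pert}
\end{equation}

Let $y\in\mathcal X$ with $\|y\|_\infty\le1$, and let $\delta>0$ be small. All constants below are independent of $y$ and $\delta$. Choose a Hermitian basis $X_1,\dots,X_M$ of $\ker\Pi$ with $\|X_i\|\le1/2$. The $D_tX_i$ also form a basis, so
\[
(1-\Pi)y(t)=\frac1M\sum_ib_i(t)D_tX_i
\]
with continuous real functions $b_i=O(1)$. Take step functions $c_i$ with $|c_i-\delta b_i|\le\delta^2$, and put $A_i=1+\delta\,\Pi y(0)+X_i\ge0$. Let $\sigma$ be the mean of the $M$ curves \eqref{mod} formed with $c_i$ and $A_i$, and put $z=\sigma-1-\delta y$. By \eqref{pert},
\[
\Pi z(0)=0\,,\qquad (1-\Pi)z(t)=O(\delta^2)\,.
\]
Since $z$ obeys \eqref{law}, Gronwall's inequality gives $\|z\|_\infty\le C\delta^2$.

Let $\ell\in\mathcal X^*$ be nonnegative on $\cK$, and represent it by a measure of the same norm. Testing this measure on the weak element $\sigma$ gives $\ell(1)+\delta\ell(y)+C\delta^2\|\ell\|\ge0$. The infimum over $y$ yields $\ell(1)\ge(\delta-C\delta^2)\|\ell\|$. Fix $\delta<1/C$. By the Hahn--Banach theorem, the ball of radius $\delta-C\delta^2$ about $1$ lies in $\cK$.
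\end{proof}

Far from the maximally mixed state there can be further restrictions. They come from a speed limit which, unlike the usual ones \cite{SS,RW}, involves neither the energy nor the state of the reservoir.

\begin{lemma}\label{l5}
Let $\kappa=\|H_S\|+2\sum_\alpha\|L_\alpha\|\,\|f_\alpha\|$. For orthogonal projections $P,Q$ on $\mathbb C^d$ and $t\ge0$,
\begin{equation}
\|Qe^{-itH}P\|\le\max_{g\in G}\|QgP\|+\kappa t\,. \label{speed}
\end{equation}
Moreover, for any factorized initial state, pure or mixed, the largest eigenvalue $\lambda(t)$ of the reduced state obeys $\sqrt{\lambda(t)}\le\sqrt{\lambda(0)}+\kappa t$.
\end{lemma}

\begin{proof}
Splitting each $L_\alpha$ into real and imaginary parts, write $V=\sum_{j=1}^{2n}A_j\otimes\Phi(f'_j)$, with $A_j\in\cE$ and $f'_j$ equal to $f_\alpha$ or $if_\alpha$. By Chernoff's formula, $e^{itH_f}e^{-itH}$ is the strong limit of products $U_m$. With $\tau=t/m$, each $U_m$ contains $m$ factors $e^{-i\tau H_S}$ and, for each $j$, $m$ factors $\exp(-i\tau A_j\otimes\Phi(e^{is\omega}f'_j))$ with various $s$.

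Add a second copy of $\mathcal F$. Form $U'_m$ by deleting the factors $e^{-i\tau H_S}$ and replacing each $\Phi(f)$ by
\[
\Xi(f)=\Phi(f)\otimes1+1\otimes\Phi(\bar f)\,.
\]
The two phases in the Weyl relations cancel, so all the $\Xi(f)$ commute strongly. In their joint spectral representation $U'_m$ is a $G$-valued function. Hence $\|QU'_mP\|\le\max_g\|QgP\|$.

Expand $U'_m-U_m\otimes1$ as a telescopic sum, with the factors of $U_m$ standing on the right. These leave the second field in its vacuum, and $\|\Phi(\bar f)\Omega\|=\|f\|$. Each replacement therefore costs at most $\tau\|A_j\|\,\|f'_j\|$, each deletion at most $\tau\|H_S\|$, and
\begin{equation}
\|(U'_m-U_m\otimes1)\,\phi\otimes\Omega\|\le\kappa t\,\|\phi\|\,. \label{dbl}
\end{equation}
This proves \eqref{speed}. For a factorized state, $U'_m$ produces a mixture of unitary conjugates of the initial reduced state, whose largest eigenvalue is at most $\lambda(0)$. Applying \eqref{dbl} to a purification gives the last assertion.
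\end{proof}

\begin{theorem}\label{t2}
Every continuous curve of invertible density matrices on $[0,T]$ is realized if and only if $G$ is transitive.
\end{theorem}

\begin{proof}
Let $G$ be transitive, hence irreducible. Choose a maximal torus $\mathbb T\subset G$, and let $P$ project onto the highest weight space, which is one-dimensional. For a step function $\gamma(t)\in G$, let $p_t$ be the Haar measure of $\mathbb T$ translated to $\gamma(t)\mathbb T$. Then $\bar H(t)$ commutes with $\mathbb T$, and so with $P$. For a unit vector $\phi=P\phi$ we get $\bar\rho(t)=P$, and the curve \eqref{avg} is $\gamma(t)P\gamma(t)^*$.

By transitivity, every step curve of pure states is thus a weak element. Every step curve of density matrices is a convex combination of these, as one sees by choosing an eigenprojection independently on each step. Taking uniform limits, $\cK$ contains all continuous curves of nonnegative matrices with constant trace. The invertible ones are interior points, and Theorem~\ref{t1} applies.

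If $G$ is not transitive, there are unit vectors $u,v$ with $\beta=\max_g|(v,gu)|<1$. By \eqref{speed}, every realized curve of density matrices satisfies
\begin{equation}
(v,\rho(t)v)^{1/2}\le\beta+\kappa t+\big(1-(u,\rho(0)u)\big)^{1/2}.
\end{equation}
This excludes the curves that pass from a state close enough to $|u\rangle\langle u|$ to one close enough to $|v\rangle\langle v|$ in a time less than $(1-\beta)/\kappa$.
\end{proof}

Thus all transitive models have the same invertible reduced evolutions on $[0,T]$, regardless of $H_S$, of the spectral density and of the coupling strength. The correlations are essential: by Lemma~\ref{l5}, no factorized state can purify the system arbitrarily fast. For nontransitive $G$ we have not determined the boundary of $\cK$.

Invertibility cannot be omitted in Theorem~\ref{t2}. Since $H$ is bounded below, $(v,\rho(t)v)$ cannot vanish on an interval without vanishing identically \cite{He}. Also, exact realization may require infinite energy, because a state of finite energy keeps $\|Ve^{-itH}\phi\|$ bounded and so has a Lipschitz reduced evolution. For approximation to any given accuracy, states of finite energy suffice, since they are dense.

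\section{Reduced Evolutions for All Positive Times}

We now prescribe the whole future of the reduced state.

\begin{theorem}\label{t3}
Suppose that the $L_\alpha$ are traceless, that $G=SU(d)$, and that $J(x)\ge j_0 1$, with $j_0>0$, on an open interval $\Delta\subset(0,\infty)$. Let $\psi$ be a normalized eigenvector of $H$ whose reduced state $\rho_\infty$ is invertible. Then every continuous curve of invertible density matrices on $[0,\infty)$ that tends to $\rho_\infty$ is realized.
\end{theorem}

\begin{proof}
Complex conjugation reverses time and turns $H$ into a Hamiltonian satisfying the same hypotheses. It is therefore enough to prove the statement on $(-\infty,0]$.

\emph{A subspace of relaxing states.} Let $\mathfrak d$ be the space of those $h$ for which all $(f_\alpha,h_t)$ are integrable over $t\le0$. For $\beta\in C_c^\infty(\Delta,\mathbb C^n)$, the vector $h=\sum_\alpha(J^{-1}\beta)_\alpha(\omega)f_\alpha$ is in $L^2$ and has $(f_\alpha,h_t)=\int dx\,e^{-itx}\beta_\alpha(x)$. So $h\in\mathfrak d$. A bounded function on $(-\infty,0]$ that annihilates all these Fourier integrals has a Fourier transform vanishing on $\Delta$. That transform is the boundary value of a function analytic in a half-plane, so it vanishes identically. Hence the $B_h$, $h\in\mathfrak d$, are dense in $L^1((-\infty,0],\cE)$.

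By \eqref{duh} and \eqref{weyl}, for $h\in\mathfrak d$ the asymptotic Weyl operator
\begin{equation}
W_-(h)=\lim_{s\to-\infty}e^{isH}W(h_s)e^{-isH}
=W(h)\lim_{s\to-\infty}U_{B_h}(0,s)e^{-isH} \label{asym}
\end{equation}
exists in norm, and $\|W_-(h)-W(h)\|\le\|B_h\|_{L^1(-\infty,0)}$. These operators obey the Weyl relations, so they preserve the closed span $\cH$ of the vectors $W_-(h)\psi$. Since $h_t\to0$ weakly as $|t|\to\infty$, the matrix elements between coherent vectors show that
\begin{equation}
W(h_t)\to(\Omega,W(h)\Omega)\,1\quad\text{weakly}. \label{weak}
\end{equation}
Also $e^{-itH}W_-(h)\psi-W(h_t)e^{-itH}\psi\to0$ as $t\to-\infty$. For two of the spanning vectors, $\rho[\phi,\chi](t)$ therefore tends to a multiple of $\rho_\infty$, which is fixed by the trace. By linearity and continuity,
\begin{equation}
\lim_{t\to-\infty}\rho[\phi,\chi](t)=(\chi,\phi)\,\rho_\infty\,,\qquad\phi,\chi\in\cH\,. \label{relax}
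\end{equation}

Lemma~\ref{l2} holds within $\cH$ on each interval $[-T,0]$. To see this, fix $0\ne h\in\mathfrak d$ and put $h^{(m)}=m\,e^{is_m\omega}h$, with $s_m$ growing so fast that $\|B_{h^{(m)}}\|_{L^1(-\infty,0)}\to0$. The vectors $\chi_m=W_-(h^{(m)})\chi$ lie in $\cH$ and differ from $W(h^{(m)})\chi$ by $o(1)$, so the same proof applies. Consequently the closure $\cK_T$ of the set of curves $\rho[\phi]$, $\phi\in\cH$, restricted to $[-T,0]$ is a convex cone.

\emph{Reachable states.} Let $\cS$ be the closure of the set of all vectors $e^{i\theta}U_B(s,0)\psi$, $s\ge0$. By \eqref{asym}, \eqref{duh} and the density of the $B_h$, the cone $\cK_T$ contains every driven evolution that starts at time $-T$ from a vector of $\cS$. The set $\cS$ is invariant under the driven propagators. By the proof of Lemma~\ref{l4}, it is then invariant under $G$ and under all the propagators $\bar U$. The same proof shows that Lemma~\ref{l4} holds for $\cK_T$ and $\phi\in\cS$.

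Let $\mathcal D$ be the closure of the set of reduced states of vectors in $\cS$. We claim that $\mathcal D$ contains a pure state. The choice $p_t=dg$ shows that $e^{-isH_f}\cS\subset\cS$ for $s\ge0$. Let $\bar U$ be any averaged propagator over an interval $[0,\tau]$. It satisfies an identity of the form \eqref{weyl}, so by the Riemann--Lebesgue lemma
\[
\bar Ue^{-isH_f}\,(v\otimes W(h)\Omega)-W(h_{s+\tau})\,\bar U(v\otimes\Omega)\to0\qquad(s\to\infty)\,.
\]
The vectors $v\otimes W(h)\Omega$ are total. Using \eqref{weak} for the cross terms, we find that the reduced state of $\bar Ue^{-isH_f}\phi$ tends to $\Lambda(\Tr_R|\phi\rangle\langle\phi|)$ for every $\phi$, where
\[
\Lambda(A)=\Tr_R\,\bar U(A\otimes|\Omega\rangle\langle\Omega|)\bar U^*.
\]
Thus $\Lambda(\mathcal D)\subset\mathcal D$.

Choose an element $\varrho$ of the compact set $\mathcal D$ whose largest eigenvalue $\lambda$ is maximal, with eigenvector $u$. Suppose that $\lambda<1$. Then there is an eigenvector $v\perp u$ with eigenvalue $\lambda'>0$. Fix a traceless Hermitian $X$ with $f=\sum_\alpha\Tr(XL_\alpha)f_\alpha\ne0$. For a step function $b$ and small $\varepsilon$, put $A(t)=b(t)|u\rangle\langle v|+{\rm h.c.}$ and
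\[
p_t(dg)=\big(1+\varepsilon(d^2-1)\Tr(A(t)g^*Xg)\big)\,dg\,.
\]
Schur orthogonality gives $\int p_t(dg)\,g^*Yg=\varepsilon\Tr(XY)A(t)$ for traceless $Y$. Up to an additive constant,
\[
\bar H(t)=H_f+\varepsilon A(t)\otimes(\Phi(f)+c)\,,\qquad c=\Tr(XH_S)\,.
\]
Let $\mu$ be the spectral measure of $\omega$ in $f$ plus a mass $c^2$ at zero, and let $\hat b(x)=\int_0^\tau dt\,b(t)e^{itx}$. Only the transitions $v\to u$ and $u\to v$ occur. By the Dyson expansion, their probabilities in the vacuum are $\varepsilon^2I_++O(\varepsilon^3)$ and $\varepsilon^2I_-+O(\varepsilon^3)$, where $I_\pm=\int\mu(dx)|\hat b(\pm x)|^2$. Hence
\[
(u,\Lambda(\varrho)u)=\lambda+\varepsilon^2(\lambda'I_+-\lambda I_-)+O(\varepsilon^3)\,.
\]
For $b(t)=e^{-ix_0t}$ with $x_0\in\Delta$, we have $I_+\to\infty$ as $\tau\to\infty$, while $I_-\le4\mu(\mathbb R)/x_0^2$. For large $\tau$ and a step function close to this $b$, the coefficient of $\varepsilon^2$ is positive. This contradicts the maximality of $\lambda$ and proves the claim.

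By the claim and $G$-invariance, $\cS$ contains vectors with $\|P\phi\|$ arbitrarily close to one, where $P$ is the projection used in Theorem~\ref{t2}. The averaged dynamics used there conserves $\|P\phi\|$. The argument of that theorem now shows that $\cK_T$ contains all continuous nonnegative curves of constant trace.

\emph{Passage to the half-line.} Let $\mathcal Y$ be the space of continuous Hermitian curves $\sigma$ on $(-\infty,0]$ with constant trace and limit $(\Tr\sigma)\rho_\infty$. Let $\mathcal C$ be the cone of its nonnegative elements. The curves in the theorem are interior points of $\mathcal C$, so by Lemma~\ref{l3} it suffices to verify \eqref{add}.

Fix $\phi\in\cH$, $\sigma\in\mathcal C$ and a large integer $M$. Put $\eta=M^{-3}$, $\chi_0=\phi$ and $T_0=1$. For $j=1,\dots,M$, use Lemma~\ref{l2} and the description of $\cK_{T_{j-1}}$ to choose $\chi_j\in\cH$ with $\|\chi_j\|^2=\Tr\sigma/M$ such that the curves
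\[
\rho[\chi_j]-\sigma/M\,,\qquad\rho[\chi_j,\chi_i]\quad(0\le i<j)
\]
have trace norm less than $\eta$ on $[-T_{j-1},0]$. In particular $|(\chi_i,\chi_j)|<\eta$. By \eqref{relax} we can then choose $T_j>T_{j-1}$ so that the same bounds hold on $(-\infty,-T_j]$.

Put $\chi=\chi_1+\dots+\chi_M$. Then $\|\chi\|^2\le\|\sigma\|_\infty+M^2\eta$. A given time $t$ lies in at most one of the intervals $(-T_j,-T_{j-1})$. If the corresponding $\chi_j$ is removed from the sum, all the remaining terms obey the above bounds at time $t$. Removing it changes $\rho[\phi+\chi](t)$ by at most $2\|\chi_j\|\,\|\phi+\chi\|+\|\chi_j\|^2$. Therefore
\[
\|\rho[\phi+\chi]-\rho[\phi]-\sigma\|_\infty\le(M+1)^2\eta+O(M^{-1/2})\,,
\]
and \eqref{add} follows for large $M$.
\end{proof}

We have neither used nor proved that all states relax to $\rho_\infty$. Whenever they do, Theorem~\ref{t3} describes all the invertible reduced evolutions on $[0,\infty)$.

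\section{Spin-Boson Model with and without Counter-Rotating Terms}

Take $d=2$, $\omega(k)=|k|$ and
\begin{equation}
H=\omega_0\sigma^+\sigma^-+H_f+\big(\sigma^-\otimes a^*(f_1)+\sigma^+\otimes a^*(f_2)+{\rm h.c.}\big)\,.
\end{equation}
This is the example of \cite{A} without the vacuum projections. With those projections the interaction is bounded, so all reduced evolutions share one Lipschitz constant.

Suppose first that $f_1$ and $f_2$ are independent. Then $G=SU(2)$, and every continuous path in the open Bloch ball is realized on any finite interval. Assume in addition that $J\ge j_0 1$ on an interval and that $f_\alpha/\omega\in L^2$. Under the latter condition $H$ has a ground state $\psi$ at every coupling strength \cite{Ge}.

The reduced state of $\psi$ is invertible. Otherwise $\psi=u\otimes\xi$, where $\xi$ is an eigenvector of the displaced free Hamiltonian $\langle u|H|u\rangle$ and hence a coherent vector. For $v\perp u$, the equation $\langle v|H|u\rangle\xi=0$ then forces the creation part of $\langle v|H|u\rangle$ to vanish:
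\[
(v,\sigma^-u)f_1+(v,\sigma^+u)f_2=0\,.
\]
This would make $u$ a common eigenvector of $\sigma^+$ and $\sigma^-$, which is impossible. So Theorem~\ref{t3} applies, and every continuous path in the open Bloch ball that converges to the Bloch vector of $\psi$ is realized for all $t\ge0$.

Suppose next that $f_2=\zeta f_1$ with $f_1\ne0$. There is then a single coupling operator $L=\sigma^-+\zeta\sigma^+$, and $\cE$ consists of the matrices $(\bar z+z\bar\zeta)\sigma^-+{\rm h.c.}$ The real-linear map $z\mapsto\bar z+z\bar\zeta$ is invertible exactly when $|\zeta|\ne1$. In that case $G=SU(2)$, and again every continuous path in the open Bloch ball is realized on any finite interval. This includes the rotating wave approximation $\zeta=0$.

The remaining case $|\zeta|=1$ is unitarily equivalent to the standard spin-boson model, with $L=\sigma_x$. Here $G$ is a circle. In terms of the Bloch vector $(x,y,z)$, the law \eqref{law} reads
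\begin{equation}
\dot x(t)=-\omega_0\,y(t)\,. \label{bloch}
\end{equation}
By Theorem~\ref{t1}, for each $T$ every continuous path that satisfies \eqref{bloch} and stays close enough to the centre of the ball is realized on $[0,T]$. In this model the components $y(t)$ and $z(t)$ can thus be prescribed as arbitrary small continuous functions by a suitable choice of the initial pure state.

\end{document}
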